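# A short proof of optimal regularity for the porous medium equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gess proved that solutions of $\partial_tu=\Delta(|u|^{m-1}u)+S$ lie in $L^p_tW^{s,p}_{x,\mathrm{loc}}$ for all $p<m$ and $s<2/m$. We give a short, self-contained proof. Testing the kinetic equation with a backward heat flow and applying Chebyshev's inequality gives a scale-invariant weak-$L^m$ bound for each frequency block. Summing the blocks proves the theorem. The proof uses no averaging lemma, multiplier theorem, interpolation of function spaces or approximation of the solution. It needs only $L^1$ data and also covers $p=m$ on the whole space.

## 1. Introduction

Let $d\ge1$, $m>1$, $0<T<\infty$ and $Q=(0,T)\times\mathbb R^d$. We consider entropy solutions, of any sign, of

$$
\partial_tu=\Delta(|u|^{m-1}u)+S\quad\text{in }Q,\qquad u(0)=u_0. \tag{1}
$$

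The main theorem of Gess [G], in its precise form in [G, §3.2], is the following.

**Theorem (Gess).** *Let $u_0\in (L^1\cap L^{1+\varepsilon})(\mathbb R^d)$ and $S\in (L^1\cap L^{1+\varepsilon})(Q)$ for some $\varepsilon>0$. For $0\le s<2/m$, $1\le p<m$ and $\mathcal O\subset\subset\mathbb R^d$,*

$$
\|u\|_{L^p(0,T;\dot W^{s,p}(\mathcal O))}\le C\big(\|u_0\|^2_{L^1\cap L^{1+\varepsilon}}+\|S\|^2_{L^1\cap L^{1+\varepsilon}}+1\big).
$$

We prove it in a stronger form.

**Theorem 1.** *Let $u$ be an entropy solution of (1) with*

$$
M:=\|u_0\|_{L^1(\mathbb R^d)}+\|S\|_{L^1(Q)}<\infty,
$$

*and let $0\le s<2/m$. Suppose that either $\mathcal O\subset\mathbb R^d$ is bounded and open and $1\le p\le m$, or $\mathcal O=\mathbb R^d$ and $p=m$. Then*

$$
\int_0^T\|u(t)\|_{W^{s,p}(\mathcal O)}^m\,dt\le C\,(M+TM^m),\qquad C=C(d,m,s,p,\mathcal O).
$$

By Hölder's inequality in time, Theorem 1 gives

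$$
\|u\|_{L^p(0,T;W^{s,p}(\mathcal O))}\le C_T(1+M)\le 2C_T\big(1+\|u_0\|_{L^1}^2+\|S\|_{L^1}^2\big).
$$

This contains Gess's theorem.

### Previous results

Ebmeyer [E] and Tadmor and Tao [TT] obtained differentiability of every order below $2/(m+1)$. Gess reached every order below $2/m$, and showed by scaling and the Barenblatt solution that this threshold is optimal. His proof uses a microlocal decomposition in space-time frequency, multiplier theorems, singular moments of the kinetic measure, and real interpolation of vector-valued Besov spaces.

Gess, Sauer and Tadmor [GST, Theorem 1.1] extended the result to $L^1$ data, to $p=m$ and to the whole space, and added regularity in time. The qualitative statement of Theorem 1 is therefore theirs. Their proof uses averaging lemmas and real interpolation in Besov spaces of dominating mixed smoothness. Later Fourier-analytic proofs treat stochastic equations [BGW], nonlocal equations [GS] and singular-degenerate equations [LS].

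The proof below builds on several known ideas.

- The kinetic formulation is due to Lions, Perthame and Tadmor [LPT], and in this setting to Chen and Perthame [CP].
- Small and large values of the kinetic variable are treated separately, as in [TT, G, GST].
- Bruno, Gess and Weber [BGW] introduced a heat-kernel representation of the kinetic equation, while still treating the kinetic measure by Fourier methods. Tempelmayr and Weber [TW] use such a representation for all terms, with a velocity cutoff, to study a singular stochastic equation. They conclude by real interpolation, and remark that the $L^\infty$ bound on small velocities can improve integrability. Hao, Wu and Zhang [HWZ] use dyadic bounds on the corresponding kernel, and on its derivative in the kinetic variable, for nonlinear Fokker–Planck equations.
- Gess and Sauer [GS] observed that it suffices for the kinetic measure to be bounded in the kinetic variable; see also [LS].

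### What is new

The contribution is the proof. We reduce the whole theorem to one estimate for the dyadic frequency blocks $P_ju$:

$$
\big|\{(t,x)\in Q:\ |P_ju|>\lambda\}\big|\le C(d,m)\,M\,4^{-j}\lambda^{-m}.
$$

This estimate has exactly the critical exponents $s=2/m$ and $p=m$, and its constant does not depend on $T$. We derive it directly from the definition of a solution. The steps of the earlier proofs are replaced as follows.

| In [G] and [GST] | Here |
|---|---|
| Microlocal decomposition and multiplier theorems | One test function and one change of variables |
| Singular moments of the kinetic measure | The basic $L^1$ estimate (Lemma 2) |
| Real interpolation of Besov spaces | Chebyshev's inequality |
| Embedding theorems and auxiliary exponents tending to their limits | One convergent series |

To my knowledge, this is the first proof of the theorem that needs neither multiplier theorems nor interpolation of function spaces. It is contained in Sections 2–4 and uses no result from the papers cited above. Section 5 gives two by-products, one of which improves the exponents in [G] for the anisotropic porous medium equation.

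The idea is that the level $v$ of the solution diffuses with coefficient $m|v|^{m-1}$. At that level, an oscillation of frequency $2^j$ survives for a time of order $4^{-j}|v|^{1-m}$. So the levels $|v|\ge\lambda$ contribute at most $CM4^{-j}\lambda^{1-m}$ to $P_ju$ in $L^1(Q)$. The remaining levels contribute at most $C\lambda$ in $L^\infty(Q)$.

## 2. Solutions and the $L^1$ estimate

Put

$$
a(v)=m|v|^{m-1},\qquad \chi(t,x,v)=\mathbf 1_{v<u(t,x)}-\mathbf 1_{v<0}.
$$

Then $v\chi\ge0$, $\int|\chi|\,dv=|u|$, and $\int\chi\, g(v)\,dv=\int_0^ug(v)\,dv$ for continuous $g$.

The definition of an entropy solution ([CP], [G, §2.2]) includes the following three conditions. They are all that we use.

**(K1)** $u\in C([0,T];L^1(\mathbb R^d))$ and $u(0)=u_0$.

**(K2)** There is a nonnegative Radon measure $q$ on $Q\times\mathbb R$ such that, in distributions,

$$
\partial_t\chi-a(v)\Delta_x\chi=\partial_vq+S\,\delta_{v=u(t,x)}.
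$$

**(K3)** There is a bounded function $\mu$, tending to $0$ as $|v|\to\infty$, such that $q(Q\times B)\le\int_B\mu(v)\,dv$ for all Borel sets $B\subset\mathbb R$.

Fix $\rho\in C_c^\infty((-2,2))$ with $0\le\rho\le1$ and $\rho=1$ on $[-1,1]$.

Let $0<t\le T$. Call a smooth function $\varphi(\tau,y,v)$ on $[0,t]\times\mathbb R^d\times\mathbb R$ *admissible* if it and its derivatives are bounded, it vanishes for large $|v|$, and

$$
\partial_\tau\varphi+a(v)\Delta_y\varphi=0.
$$

For admissible $\varphi$ we have

$$
\iint(\chi\varphi)\big|_{\tau=t}\,dy\,dv+\int_{\{\tau<t\}}\partial_v\varphi\,dq
=\iint(\chi\varphi)\big|_{\tau=0}\,dy\,dv+\int_0^t\!\!\int S(\tau,y)\,\varphi(\tau,y,u(\tau,y))\,dy\,d\tau. \tag{2}
$$

To see this, test (K2) with $\alpha_n(\tau)\rho(|y|/n)\varphi$. Here $\alpha_n\in C_c^\infty((0,t))$ equals $1$ on $[1/n,t-1/n]$ and is monotone on each of the two remaining intervals. By (K1), $\chi\in C([0,T];L^1(\mathbb R^{d+1}))$, so the term containing $\alpha_n'$ produces the two boundary terms as $n\to\infty$. The other terms converge by dominated convergence: $\chi$ and $S$ are integrable, and on the support of $\varphi$ the coefficient $a$ is bounded and the measure $q$ is finite.

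The next lemma is standard. We include its proof.

**Lemma 2.** *We have $\|u(t)\|_{L^1}\le M$ for $0\le t\le T$. Moreover, for every Borel function $g\ge0$,*

$$
\int g(v)\,dq\le M\int_{\mathbb R}g(v)\,dv .
$$

*Proof.* Let $0\le g\in C_c^\infty(\mathbb R)$ and $G(v)=\int_0^vg$. Apply (2) with $\varphi=G(v)\rho(v/R)$ and let $R\to\infty$. By (K3), the term in which $\partial_v$ falls on the cutoff is at most $\|G\|_\infty\|\rho'\|_{L^1}\sup_{|v|\ge R}\mu$ in absolute value, and this tends to $0$. Hence

$$
\iint\chi(t,y,v)\,G(v)\,dy\,dv+\int_{\{\tau<t\}}g(v)\,dq\le M\|G\|_\infty .
$$

Both terms on the left are nonnegative. Taking $t=T$ and using $\|G\|_\infty\le\int g$ gives the second claim for test functions $g$. It is an inequality between Radon measures on $\mathbb R$, so it extends to all Borel $g\ge0$.

For the first claim, take $g$ even with integral $2$ and shrink its support to $\{0\}$. Then $|G|\le1$ and $G\to\operatorname{sgn}$, so the first term tends to $\|u(t)\|_{L^1}$. ∎

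## 3. The weak-type estimate

Define Schwartz functions on $\mathbb R^d$ by

$$
\hat\psi_0(\xi)=\rho(|\xi|),\qquad \hat\psi(\xi)=\rho(|\xi|)-\rho(2|\xi|),\qquad \psi_j(x)=2^{jd}\psi(2^jx)\quad(j\ge1).
$$

Let $P_jf=\psi_j*f$, where the convolution is in $x$. The operator $\sum_{j=0}^JP_j$ has symbol $\rho(2^{-J}|\xi|)$, so it is an approximate identity. There is a constant $A=A(d)$ such that

$$
\|\psi_j\|_{L^1}\le A,\qquad \|\psi_j\|_{L^\infty}\le A2^{jd}\qquad(j\ge0). \tag{3}
$$

For $j\ge1$ and $r\ge 0$, let $k_j(r,\cdot)=e^{r\Delta}\psi_j$ be the heat flow of $\psi_j$. Then

$$
\int_0^\infty\!\!\int_{\mathbb R^d}\big(|k_j|+r\,|\partial_rk_j|\big)\,dx\,dr\le C4^{-j}. \tag{4}
$$

Indeed, $k_j(r,x)=2^{jd}k(4^jr,2^jx)$, where $\hat k(r,\xi)=e^{-r|\xi|^2}\hat\psi(\xi)$. Since $\hat\psi$ is supported in $\{1/2\le|\xi|\le2\}$, each $\xi$-derivative of $\hat k$ and of $\partial_r\hat k$ is $O(e^{-r/8})$. Fourier inversion gives $|k|+|\partial_rk|\le Ce^{-r/8}(1+|x|^2)^{-d}$, and (4) follows by rescaling.

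**Proposition 3.** *There is a constant $C=C(d,m)$ such that, for all $j\ge1$ and $\lambda>0$,*

$$
\big|\{(t,x)\in Q:\ |P_ju(t,x)|>\lambda\}\big|\le CM\,4^{-j}\lambda^{-m}.
$$

*Proof.* For $R\ge2\lambda$, put $\theta(v)=\rho(v/R)-\rho(v/\lambda)$. This function has compact support and vanishes on $[-\lambda,\lambda]$. It satisfies $0\le\theta\le1$ and $|v\theta'(v)|\le C$, uniformly in $\lambda$ and $R$. Define

$$
w_R(t,x)=\int_0^{u(t,x)}\theta(v)\,dv,\qquad K(t,x,v)=\theta(v)\,k_j\big(a(v)t,x\big).
$$

Since $va'(v)=(m-1)a(v)$, we have

$$
v\,\partial_vK(t,x,v)=v\theta'(v)\,k_j(r,x)+(m-1)\,\theta(v)\,r\,\partial_rk_j(r,x),\qquad r=a(v)t.
$$

The substitution $r=a(v)t$ and (4) therefore give, for $|v|\ge\lambda$,

$$
\int_0^\infty\!\!\int_{\mathbb R^d}\big(|K|+|v|\,|\partial_vK|\big)\,dx\,dt\le C4^{-j}|v|^{1-m}. \tag{5}
$$

For $|v|<\lambda$, both $K$ and $\partial_vK$ vanish.

Fix $(t,x)\in Q$. The function $\varphi(\tau,y,v)=K(t-\tau,x-y,v)$ is admissible, because $k_j$ solves the heat equation and $\theta$ has compact support away from $0$. At $\tau=t$ it equals $\theta(v)\psi_j(x-y)$. So (2) reads

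$$
\begin{aligned}
P_jw_R(t,x)={}&\iint K(t,x-y,v)\,\chi(0,y,v)\,dy\,dv\\
&+\int_0^t\!\!\int K\big(t-\tau,x-y,u(\tau,y)\big)\,S(\tau,y)\,dy\,d\tau\\
&-\int_{\{\tau<t\}}\partial_vK(t-\tau,x-y,v)\,dq(\tau,y,v).
\end{aligned}
$$

Take absolute values and integrate over $(t,x)\in Q$. By Tonelli's theorem we may do this integration first. The third argument of $K$ is then a fixed number, so (5) applies. Together with Lemma 2 and $m>1$, this gives

$$
\|P_jw_R\|_{L^1(Q)}\le C4^{-j}\Big(\lambda^{1-m}\|u_0\|_{L^1}+\lambda^{1-m}\|S\|_{L^1}+\int_{\{|v|\ge\lambda\}}|v|^{-m}\,dq\Big)\le CM4^{-j}\lambda^{1-m}.
$$

As $R\to\infty$, the functions $w_R$ converge pointwise to

$$
w=u-\int_0^u\rho(v/\lambda)\,dv .
$$

Since $|w_R|\le|u|$, they also converge in $L^1(Q)$. Hence $\|P_jw\|_{L^1(Q)}\le CM4^{-j}\lambda^{1-m}$.

Finally, $|u-w|\le2\lambda$, so $|P_ju|\le|P_jw|+2A\lambda$ by (3). Chebyshev's inequality yields

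$$
\big|\{|P_ju|>(2A+1)\lambda\}\big|\le\big|\{|P_jw|>\lambda\}\big|\le CM4^{-j}\lambda^{-m}.
$$

Replacing $\lambda$ by $\lambda/(2A+1)$ completes the proof. ∎

## 4. Proof of Theorem 1

If $M=0$, then $u=0$ by Lemma 2. Assume $M>0$.

**The $L^m$ norm of a block.** Let $j\ge0$. By Lemma 2 and (3),

$$
\|P_ju\|_{L^1(Q)}\le ATM,\qquad \|P_ju\|_{L^\infty(Q)}\le\lambda_+:=AM2^{jd}.
$$

Put $\lambda_-=AM4^{-j/(m-1)}$. In the layer-cake formula, use the $L^1$ bound on $(0,\lambda_-)$ and Proposition 3 on $(\lambda_-,\lambda_+)$. The second interval is empty when $j=0$. We obtain

$$
\begin{aligned}
\|P_ju\|_{L^m(Q)}^m&=m\int_0^{\lambda_+}\lambda^{m-1}\big|\{|P_ju|>\lambda\}\big|\,d\lambda\\
&\le m\lambda_-^{m-1}ATM+CM4^{-j}\log\frac{\lambda_+}{\lambda_-}\\
&\le C4^{-j}\,(TM^m+jM).
\end{aligned}\tag{6}
$$

**The Sobolev norm of a block.** If $g\in L^m(\mathbb R^d)$ and $\hat g$ is supported in $\{|\xi|\le2^{j+1}\}$, then

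$$
\|g\|_{W^{s,p}(\mathcal O)}\le C2^{js}\|g\|_{L^m(\mathbb R^d)}. \tag{7}
$$

This is Bernstein's inequality, and we recall the proof. We have $g=g*2^{(j+1)d}\psi_0(2^{j+1}\cdot)$, so Young's inequality gives $\|\partial^\beta g\|_{L^m}\le C2^{j|\beta|}\|g\|_{L^m}$. In both cases of the theorem, $\|\cdot\|_{L^p(\mathcal O)}\le C\|\cdot\|_{L^m(\mathbb R^d)}$. This bounds all the integer-order terms of the norm.

Now let $s=n+\sigma$ with $n$ an integer and $0<\sigma<1$, and let $f=\partial^\beta g$ with $|\beta|=n$. The bounds on $f$ and $\nabla f$ give

$$
\|f(\cdot+h)-f\|_{L^p(\mathcal O)}\le C2^{jn}\min(1,2^j|h|)\,\|g\|_{L^m}.
$$

Therefore

$$
\iint_{\mathcal O\times\mathcal O}\frac{|f(x)-f(y)|^p}{|x-y|^{d+\sigma p}}\,dx\,dy
\le C2^{jnp}\|g\|_{L^m}^p\int_{\mathbb R^d}\frac{\min(1,2^j|h|)^p}{|h|^{d+\sigma p}}\,dh
\le C2^{jsp}\|g\|_{L^m}^p,
$$

which proves (7).

**Summation.** By (6) and (7),

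$$
\sum_{j\ge0}\|P_ju\|_{L^m(0,T;W^{s,p}(\mathcal O))}\le C\,(M+TM^m)^{1/m}\sum_{j\ge0}(1+j)^{1/m}\,2^{-j(2/m-s)}.
$$

The last series converges because $s<2/m$. Thus $\sum_jP_ju$ converges absolutely in the Banach space $L^m(0,T;W^{s,p}(\mathcal O))$. It also converges to $u$ in $L^1(Q)$, so its sum is $u$. This proves Theorem 1, and with it Gess's theorem. ∎

## 5. Two by-products

### The whole space with $p<m$

Let $1<p<m$, $\kappa=\frac{2(p-1)}{p(m-1)}$ and $j\ge1$. The distribution function of $P_ju$ is at most $CM\min(T\lambda^{-1},4^{-j}\lambda^{-m})$. Splitting the layer-cake integral at $\lambda=(4^jT)^{-1/(m-1)}$ gives the endpoint bound

$$
\|P_ju\|_{L^p(Q)}^p\le CM\,T^{\frac{m-p}{m-1}}\,2^{-j\kappa p}.
$$

Also $\|P_0u\|_{L^p(Q)}^p\le A^pTM^p$. Summing as in Section 4, with $L^p$ in place of $L^m$, we get $u\in L^p(0,T;W^{s,p}(\mathbb R^d))$ for all $0\le s<\kappa$. This recovers the remaining purely spatial cases of [GST, Theorem 1.1(1)].

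### The anisotropic equation

Let $m_1,\dots,m_d>1$, and write $m=\max_i m_i$ and $\underline m=\min_im_i$. Let $u$ be an entropy solution of

$$
\partial_tu=\sum_{i=1}^d\partial_i^2\big(|u|^{m_i-1}u\big)+S
$$

with $M<\infty$. Then (K1)–(K3) hold with $a(v)\Delta$ replaced by

$$
L_v=\sum_ia_i(v)\partial_i^2,\qquad a_i(v)=m_i|v|^{m_i-1}.
$$

For $\phi\in C_c^\infty(\mathbb R)$, put $\bar u=\int\chi\phi\,dv$. Gess [G] obtains $\bar u\in L^p_tW^{s,p}_{x,\mathrm{loc}}$ for

$$
s<\frac2m\cdot\frac{\underline m-1}{m-1},\qquad p<\frac{2m}{m+1}.
$$

Our argument extends these ranges to $s<2/m$ and $p\le m$.

**Corollary 4.** *The conclusion of Theorem 1 holds for $\bar u$, with a constant that also depends on $\phi$ and $m_1,\dots,m_d$.*

*Proof.* Identity (2) and Lemma 2 hold as before, with $L_v$ in the definition of admissibility. In the proof of Proposition 3, take

$$
w_R=\int_0^u\phi\,\theta\,dv,\qquad K(t,\cdot,v)=\phi(v)\,\theta(v)\,e^{tL_v}\psi_j.
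$$

We check (5). Let $b(v)=\frac12\min_ia_i(v)$. Then $a_i\le2(a_i-b)$, and $b(v)\ge c|v|^{m-1}$ on the support of $\phi$. We have

$$
e^{tL_v}\psi_j=\Big(\prod_ie^{t(a_i-b)\partial_i^2}\Big)k_j(bt,\cdot),\qquad
v\,\partial_ve^{tL_v}\psi_j=\sum_i(m_i-1)\,ta_i\,\partial_i^2e^{tL_v}\psi_j .
$$

By scaling of the one-dimensional Gaussian, the operators $e^{r\partial_i^2}$ and $r\partial_i^2e^{r\partial_i^2}$ are bounded on $L^1(\mathbb R^d)$, uniformly in $r>0$. Hence, for $v$ in the support of $\phi\theta$,

$$
\|K(t,\cdot,v)\|_{L^1}+|v|\,\|\partial_vK(t,\cdot,v)\|_{L^1}\le C\,\|k_j(b(v)t,\cdot)\|_{L^1}.
$$

Integrating in $t$ and using (4) gives (5).

The limit $w=\lim_{R\to\infty}w_R$ satisfies $|\bar u-w|\le2\|\phi\|_\infty\lambda$, and $\|\bar u(t)\|_{L^1}\le\|\phi\|_\infty M$. The rest of Sections 3 and 4 therefore applies to $\bar u$, with only the constants changed. ∎
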